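\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\atyp}{at}
\def\sH{{\mathcal H}}
\def\sS{{\mathcal S}}
\def\sZ{{\mathcal Z}}
\def\sD{{\mathcal D}}
\def\sP{{\mathcal P}}
\def\sW{{\mathcal W}}
\def\sC{{\mathcal C}}
\def\sB{{\mathcal B}}
\def\fS{{\mathfrak S}}
\def\up{{\boldsymbol\upsilon}}
\def\bq{{\boldsymbol q}}
\def\bi{{\mathbf i}}
\def\la{\lambda}
\def\ep{\epsilon}
\def\bD{\overline{\Delta}}
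\newcommand{\ol}{\overline}
\newcommand{\qn}[1]{[\![#1]\!]}

\begin{document}

\title[Complexity of $q$-Schur superalgebras]{Derived stratification and complexity for $q$-Schur superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebra, $q$-Schur superalgebra, complexity, Bernstein operator}
\subjclass[2020]{20G43, 20C08, 17A70, 16E05}

\begin{abstract}
We prove commutation formulas for certain complexes of induction and restriction functors and use them to stratify the derived category of the $q$-Schur superalgebra $\sS_F(m|n,r)$, over any field and at any nonzero parameter. We then determine the exact rate of growth of its minimal projective resolutions. In quantum characteristic $l$ the complexity is $\min(m,n,\lfloor r/l\rfloor)$, unless $m=n$ and $l\nmid r$, when it is $\min(m-1,\lfloor r/l\rfloor)$. The semisimplicity criterion of Du, Gu and Zhou is the case of complexity zero. More precisely, the summand attached to an $l$-core has complexity the minimum of its weight and the degree of atypicality of the core.
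\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Schur algebras have finite global dimension, but their super analogues usually do not. In the classical case, Hemmer, Kujawa and Nakano \cite{HKN} found the representation type of the Schur superalgebras, and Marko and Zubkov \cite{MZ} showed that, for $m,n\geq1$, only the semisimple ones have finite global dimension. In the quantum case, let $l$ be the order of $q\neq1$ in a field $F$ of characteristic other than $2$. Du, Gu and Zhou \cite[Theorem 5.4]{DGZ} proved that the $q$-Schur superalgebra $\sS_F(m|n,r)$ with $m,n\geq1$ is semisimple if and only if
\begin{equation}\label{crit}
r<l,\qquad\text{or}\qquad m=n=1\text{ and }l\nmid r.
\end{equation}
Beyond this range, a natural measure of the failure of semisimplicity is the \emph{complexity}, the polynomial rate of growth of minimal projective resolutions. For the complex Lie superalgebra $\mathfrak{gl}_{m|n}$ it is governed by atypicality \cite{BKN,CoS}. For the stable category of strict polynomial superfunctors \cite{Ax}, Drupieski \cite{Dr} computed the extensions between Frobenius twists. To our knowledge, the complexity of $\sS_F(m|n,r)$ has not been determined, even for $q=1$.

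We determine it here, without restriction on $F$ or $q$. For $m+n\geq1$, the answer (Theorem \ref{main}) is
\begin{equation}\label{formula}
\cx\sS_F(m|n,r)=
\begin{cases}
\min(m-1,\lfloor r/l\rfloor),&\text{if }m=n\text{ and }l\nmid r;\\
\min(m,n,\lfloor r/l\rfloor),&\text{otherwise.}
\end{cases}
\end{equation}
For $m,n\geq1$ this vanishes exactly under \eqref{crit}. Thus the exception $m=n=1$ in the semisimplicity criterion is the first member of an infinite family.

The proof begins with commutation formulas for complexes of functors $B_a$ and $B_{\bar a}$, which add a row and a column respectively (Theorem \ref{comm}). Applying these alternately gives standard complexes, and hence a stratification of the bounded derived category. The Ext algebra of each stratum has the Poincar\'e series of a polynomial ring (Theorem \ref{series}).

This has further consequences. The irreducible modules are labelled by pairs of partitions $(\la,\nu)$ subject to a hook condition, and the complexity of any block is the largest number of parts of a $\nu$ occurring in it (Theorem \ref{blocks}). Other parametrisations of the irreducible modules were found in \cite{Do,BK,DLZ}. The summand attached to an $l$-core $\kappa$ and a weight $w$ has complexity $\min(w,\atyp\kappa)$, where $\atyp\kappa$ is the degree of atypicality (Theorem \ref{cores}). In the appendix we recover \eqref{crit} and extend the theorem of Marko and Zubkov to all $q$.

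Several of our tools have precedents. The $B_a$ lift Bernstein's operators on symmetric functions. Such lifts were constructed in characteristic zero by Cautis and Sussan \cite{CaS} and Gonz\'alez \cite{Go}. We use bar complexes instead, as Santana and Yudin \cite{SY} did for Weyl modules. The calculus of splits, merges and crossings is standard, and so is the odd reflection in Lemma \ref{odd} (cf.\ \cite{BK,DLZ}). The form of Theorem \ref{series} was suggested by the cohomology of flag supervarieties \cite{SS}, although the proof uses no geometry.

\section{$q$-Schur superalgebras}

Let $\sZ=\mathbb Z[\up,\up^{-1}]$, $\bq=\up^2$ and $\qn c=(\bq^c-1)/(\bq-1)$ for $c\in\mathbb Z$. Let $\sH_r$ be the Hecke algebra of $\fS_r$ over $\sZ$, with basis $\{T_w\}$ and quadratic relations $(T_i-\bq)(T_i+1)=0$. Fix a field $F$ and a specialisation $\up\mapsto\upsilon\in F^\times$, and put $q=\upsilon^2$. Let $l$ be the least positive integer with $\qn l=0$ in $F$. If there is none, then $l=\infty$, which divides only $0$.

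A \emph{word} is a finite sequence of even letters $a$ and odd letters $\bar a$, where $a\in\mathbb N$. Letters of size $0$ are deleted. Put
$$z_a=\sum_{w\in\fS_a}T_w,\qquad z_{\bar a}=\sum_{w\in\fS_a}(-\bq)^{-\ell(w)}T_w.$$
For a word $\alpha$ of size $r$, let $z_\alpha$ be the tensor product of these elements in the corresponding parabolic subalgebra, and let $M^\alpha=z_\alpha\sH_r$. Let $\sW$ be the category whose objects are the words, with
$$\sW(\alpha,\beta)=F\otimes_\sZ\Hom_{\sH_r}(M^\alpha,M^\beta),$$
and with no nonzero morphisms between words of different sizes. The integral Hom spaces are free, with a basis indexed by double cosets \cite[5.8]{DR}.

Let $\Lambda(m|n,r)$ be the set of sequences $(a_1,\ldots,a_m,\bar b_1,\ldots,\bar b_n)$ of size $r$. The \emph{$q$-Schur superalgebra} is
$$\sS_F(m|n,r)=\bigoplus_{\alpha,\beta\in\Lambda(m|n,r)}\sW(\alpha,\beta).$$
It is the algebra with the basis and multiplication formulas of \cite{DGZ}. Note that we specialise after taking homomorphisms; this matters when $q=-1$.

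We use the following standard structures on $\sW$.

\begin{itemize}
\item[(W1)] Concatenation and induction make $\sW$ a strict monoidal category. It has a braiding $\sigma_{\alpha,\beta}:\alpha\beta\to\beta\alpha$, given by left multiplication by $T_w$ for the block transposition $w$. So reordering a word gives an isomorphic object.

\item[(W2)] The inclusions of modules give coassociative \emph{splits} $\delta_{a,b}:(a+b)\to(a,b)$ and $\delta_{\bar a,\bar b}$. The \emph{merge} $\pi_{a,b}:(a,b)\to(a+b)$ sends $z_{(a,b)}$ to $z_{a+b}$. For $u+e=s+i$,
\begin{equation}\label{bialg}
\delta_{s,i}\pi_{u,e}=\sum(\pi_{u-p,e-f}\otimes\pi_{p,f})(1\otimes\sigma_{p,e-f}\otimes1)(\delta_{u-p,p}\otimes\delta_{e-f,f}),
\end{equation}
summed over $p+f=i$ with $0\leq p\leq u$ and $0\leq f\leq e$. Evaluated at $z_{(u,e)}$, this is the decomposition of $z_{u+e}$ into double coset sums.

\item[(W3)] The automorphisms $T_i\mapsto-\bq T_i^{-1}$ induce a monoidal automorphism of $\sW$ which interchanges $a$ and $\bar a$. We call it the \emph{mirror}. Every statement below has a mirror image, which we use freely.

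\item[(W4)] $M^\alpha$ has the unimodular symmetric form $\langle z_\alpha T_d,z_\alpha T_{d'}\rangle=\delta_{d,d'}\bq^{\ell(d)}$, where $d,d'$ are shortest coset representatives, and each $T_i$ is self-adjoint. Taking adjoints gives an anti-involution of $\sW$ fixing the objects.

\item[(W5)] For $a\geq1$, the two morphism spaces between $(a,\bar b)$ and $(a-1,\ol{b+1})$ are one-dimensional. For all $a,b\geq0$,
$$\qn{a+b}\,1_{(a,\bar b)}=\omega^-+\omega^+.$$
Here $\omega^-$ is a composite of basis vectors of these two spaces, and $\omega^+$ factors through $(a+1,\ol{b-1})$; a term involving a negative letter is zero. This is the anticommutator relation in $\sS(1|1,a+b)$; see \cite[proof of Lemma 5.1]{DGZ}.
\end{itemize}

Let $\sP=\bigoplus_r\sP_r$ be the category of contravariant linear functors from $\sW$ to vector spaces which have finite total dimension, graded by the size of words. Each $\sP_r$ is the module category of a finite-dimensional algebra, with projective generators $P(\alpha)=\sW(-,\alpha)$. By (W4) it has a duality with $Y^*(\alpha)=Y(\alpha)^*$.

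Define the exact functor $\theta_\alpha$ on $\sP$ by $(\theta_\alpha Y)(\beta)=Y(\alpha\beta)$. Its left adjoint $\Gamma_\alpha$ is the right exact functor with $\Gamma_\alpha P(\beta)=P(\alpha\beta)$. Then $\Gamma_{\alpha\beta}=\Gamma_\alpha\Gamma_\beta$ and $\theta_{\alpha\beta}=\theta_\beta\theta_\alpha\cong\theta_\alpha\theta_\beta$. Both functors are zero for a negative letter. A morphism $g:\alpha\gamma\to\beta\eta$ has a \emph{mate}
$$g^\sharp:\Gamma_\gamma\theta_\eta\longrightarrow\theta_\alpha\Gamma_\beta,\qquad\text{adjoint to}\qquad
\Gamma_\alpha\Gamma_\gamma\theta_\eta\xrightarrow{\ g\ }\Gamma_\beta\Gamma_\eta\theta_\eta\longrightarrow\Gamma_\beta.$$

A dot, as in $\dot c$, stands for a parity which is fixed throughout a formula. We identify $\bar1$ with $1$. Assuming $u\leq1$ if the dot is odd, put
$$g(u;\dot\jmath,e)=(\pi_{u,e}\otimes1)(1\otimes\sigma_{\dot\jmath,e})(\delta_{\dot u,\dot\jmath}\otimes1):(\dot u+\dot\jmath,e)\longrightarrow(u+e,\dot\jmath).$$
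Let $\xi_u:\Gamma_e\theta_{\dot\jmath}\to\theta_{\dot u+\dot\jmath}\Gamma_{u+e}$ be its mate.

\begin{lemma}\label{mackey}
The maps $\xi_u$ give isomorphisms
$$\theta_c\Gamma_s\cong\bigoplus_{u\geq0}\Gamma_{s-u}\theta_{c-u},\qquad
\theta_{\bar c}\Gamma_s\cong\Gamma_s\theta_{\bar c}\oplus\Gamma_{s-1}\theta_{\ol{c-1}}.$$
The functor $\Gamma_s$ is exact, and $\theta_{\dot c}P(\beta)$ is a direct sum of objects $P(\beta')$, where $\beta'$ is obtained by decreasing letters of $\beta$.
\end{lemma}

\begin{proof}
Write $\circ$ for the induction product. For a Hecke algebra module $M$, let $M_{\dot c}$ be the set of vectors on which the first factor $\sH_c$ acts as it does on $z_{\dot c}$. Then $\Hom(M^{\dot c\gamma},M)=\Hom(M^\gamma,M_{\dot c})$.

Take $M=M^\beta$ of degree $t$. By the Mackey decomposition \cite{DJ}, the restriction of $M^{s}\circ M$ to $\sH_{(c,s+t-c)}$ is the direct sum of the modules induced from the $\sH_{(u,j,e,t-j)}$-modules $(z_s\otimes M)T_{d_u}$. Here $j=c-u$, $e=s-u$, and $d_u$ transposes the blocks $j$ and $e$. Write $z_{\dot c}=z_{(\dot u,\dot\jmath)}\Sigma$, with $\Sigma$ supported on shortest coset representatives. The $\dot c$-eigenvectors in a module induced from $\sH_{(u,j)}$ to $\sH_c$ are exactly the vectors $v\otimes\Sigma$ with $v$ an eigenvector for the same character. For an odd dot and $u\geq2$ there are none, since $\bq+1$ is not a zero divisor. Therefore
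$$(M^s\circ M)_{\dot c}\cong\bigoplus_uM^e\circ M_{\dot\jmath},$$
where $z_e\otimes v$ corresponds to $(z_s\otimes v)T_{d_u}\Sigma$. This is the map defined by $g(u;\dot\jmath,e)$.

By this formula, its mirror image and induction on the number of letters, $(M^\beta)_{\dot c}$ is a sum of modules $M^{\beta'}$ as stated. Applying $F\otimes\Hom(M^\gamma,-)$ proves the isomorphisms on $P(\beta)$. They hold in general because both sides are right exact. Finally, $Y\mapsto(\Gamma_sY)(\gamma)$ is exact for $\gamma=\emptyset$, and hence for every $\gamma$ by the isomorphisms and induction on the number of letters.
\end{proof}

\section{Commutation formulas for Bernstein functors}

For $a\in\mathbb Z$, let $B_a$ be the complex of exact functors with
$$B_a^{-k}=\bigoplus_{\bi=(i_1,\ldots,i_k),\ i_t\geq1}\Gamma_{a+|\bi|}\theta_\bi\quad(k\geq0),\qquad d=\sum_{t=1}^k(-1)^td_t.$$
For $t<k$, the map $d_t$ is induced by $\delta_{i_t,i_{t+1}}$ and replaces $(i_t,i_{t+1})$ by $i_t+i_{t+1}$. The map $d_k$ removes $i=i_k$ by means of $\delta_{s,i}^\sharp:\Gamma_{s+i}\theta_i\to\Gamma_s$. Coassociativity gives $d^2=0$. Each $B_aY$ is a bounded complex, so totalisation defines a triangulated endofunctor $B_a$ of $\sD=D^b(\sP)$. Its mirror image is denoted by $B_{\bar a}$.

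\begin{theorem}\label{comm}
For $a\in\mathbb Z$ and $c\geq0$, there are exact sequences of complexes of functors
\begin{gather}
0\longrightarrow B_a\theta_c\longrightarrow\theta_cB_a\longrightarrow\theta_{c-1}B_{a-1}\longrightarrow0,\label{S1}\\
0\longrightarrow B_a\theta_{\bar c}\longrightarrow\theta_{\bar c}B_a\longrightarrow B_{a-1}\theta_{\ol{c-1}}\longrightarrow0.\label{S2}
\end{gather}
On $\sP_r$ with $r\leq c$, there is a natural quasi-isomorphism $\Gamma_{a-c}\to\theta_cB_a$.
\end{theorem}

We first express $d_k$ in terms of the Mackey decomposition. For $p+f=i$, define
$$\psi_p:\Gamma_e\theta_{(i,\dot\jmath)}\xrightarrow{\ \delta_{e-f,f}\ }\Gamma_{e-f}\Gamma_f\theta_{(i,\dot\jmath)}\xrightarrow{\ g(p;\dot\jmath,f)^\sharp\ }\Gamma_{e-f}\theta_{\dot p+\dot\jmath},$$
where this mate is formed with $\beta=\emptyset$ and $\eta=(i,\dot\jmath)$.

\begin{lemma}\label{face}
Let $c=u+j$ and $u+e=s+i$. As maps $\Gamma_e\theta_{(i,\dot\jmath)}\to\theta_{\dot c}\Gamma_s$,
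$$(\theta_{\dot c}\delta_{s,i}^\sharp)\,\xi_u=\sum_p\xi_{u-p}\psi_p,$$
where $0\leq p\leq u$ and $0\leq i-p\leq e$.
\end{lemma}

\begin{proof}
The two sides are the mates of the two sides of
$$(\delta_{s,i}\otimes1)\,g(u;\dot\jmath,e)=\sum_{p+f=i}\big(1\otimes g(p;\dot\jmath,f)\big)\big(g(u-p;\dot p+\dot\jmath,e-f)\otimes1\big)(1\otimes\delta_{e-f,f}).$$
To check this identity, expand the left side by \eqref{bialg}. On both sides, move all splits before all crossings, using naturality of $\sigma$ and coassociativity. The $p$th term on either side then splits $(c,e)$ into $(u-p,p,j,e-f,f)$, crosses $j$ past $e-f$, crosses $j$ past $f$ and $p$ past $e-f$, and finally merges $(u-p,e-f)$ and $(p,f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
By Lemma \ref{mackey}, the terms of $\theta_{\dot c}B_a$ are sums of functors
\begin{equation}\label{terms}
\Gamma_e\theta_{(\bi,\dot\jmath)},\qquad j=c-u,\quad e=a-c+|\bi|+j.
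\end{equation}
The maps $d_t$ with $t<k$ act on $\bi$ alone. By Lemma \ref{face}, the components of $d_k$ are the $\psi_p$, which lower $u$ by $p$. Note that $\psi_p$ does not depend on $u$.

Filter by $u$. In the $u$th layer only $\psi_0$ remains, and $g(0;\dot\jmath,i)=\sigma_{\dot\jmath,i}$. By naturality and the hexagon identity, the braidings $\sigma_{\dot\jmath,\bi}$ identify this layer with $B_{a-u}\theta_{\dot\jmath}$. For an odd dot we have $u\in\{0,1\}$, which gives \eqref{S2}. For an even dot, the quotient by the layer $u=0$ consists of the terms \eqref{terms} with $j\leq c-1$. These terms and their differential are those of $\theta_{c-1}B_{a-1}$, which gives \eqref{S1}.

Now evaluate on $\sP_r$ with $r\leq c$. A nonzero term \eqref{terms} has $|\bi|+j\leq c$, so the conditions $j\leq c$ and $p\leq u$ are automatic. Filter by $e$. The only component of $d_k$ preserving $e$ is $\psi_{i_k}$, and it is induced by $\delta_{i_k,j}$. So the layers are $\Gamma_{a-c+h}K_h$ for $h\geq0$, where
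$$K_h=\bigoplus_{|\bi|+j=h}\theta_{(\bi,j)}$$
and the differential adds adjacent entries. For $h>0$, the terms with $j>0$ form a subcomplex, and $d_k$ identifies the term $(i_1,\ldots,i_k;0)$ with the term $(i_1,\ldots,i_{k-1};i_k)$. Thus $K_h$ is the cone of an isomorphism. What remains is the subcomplex $\Gamma_{a-c}K_0=\Gamma_{a-c}$.
\end{proof}

For $a,b\in\{-1,0,1,\ldots,\infty\}$, put
$$\sD(a,b)=\{X\in\sD\mid\theta_cX=0\text{ for }c>a,\ \ \theta_{\bar c}X=0\text{ for }c>b\}.$$
This triangulated subcategory is stable under every $\theta_\alpha$. It is zero if $a$ or $b$ is $-1$.

\begin{corollary}\label{rules}
Let $-1\leq a<\infty$ and $Y\in\sD(a+1,b)$.
\begin{itemize}
\item[(1)] $B_aY\in\sD(a,b+1)$. If $b<\infty$, then $\theta_{\ol{b+1}}B_aY\cong B_{a-1}\theta_{\bar b}Y$.
\item[(2)] There is a triangle $B_{a+1}\theta_{a+1}Y\to Y\to\theta_aB_aY$. Hence $\theta_aB_aY\cong Y$ if $Y\in\sD(a,\infty)$, and $H^0(\theta_aB_aY)$ is a quotient of $H^0Y$ if $H^{>0}Y=0$.
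\end{itemize}
Now let $a\geq0$.
\begin{itemize}
\item[(3)] $\Hom(B_aX,M)\cong\Hom(X,\theta_aM)$ for all $X\in\sD$ and $M\in\sD(a,\infty)$.
\item[(4)] If $X\in\sD(a,\infty)$ and $\Hom(X,\sD(a-1,\infty))=0$, then $B_{a-1}X=0$ and $B_a\theta_aX\cong X$.
\end{itemize}
\end{corollary}

\begin{proof}
For $c\geq a+1$, any $a'$ and large $i$, Theorem \ref{comm} gives
$$\theta_cB_{a'}Y\cong\theta_{c+i}B_{a'+i}Y\cong\Gamma_{a'-c}Y.$$
The case $a'=a$, together with \eqref{S2}, proves (1). The case $a'=c=a+1$, together with \eqref{S1}, proves (2). Part (3) holds because $\Hom(\Gamma_sZ,M)=\Hom(Z,\theta_sM)=0$ for $s>a$ and all $Z\in\sD$.

In (4), the object $M=B_{a-1}X$ lies in $\sD(a-1,\infty)$ by (1). It is zero if $a=0$. Otherwise $\End M=\Hom(X,\theta_{a-1}M)=0$ by (3). Now apply (2) with $a-1$ in place of $a$.
\end{proof}

Call $Y\in\sD$ \emph{$(m|n)$-null} if $Y(\gamma)$ is acyclic for every word $\gamma$ with at most $m$ even and at most $n$ odd letters. For $m=-1$ the condition is empty.

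\begin{corollary}\label{null}
Let $m,n\geq0$ and $a+m>n$. If $Y$ is $(m-1|n)$-null, then $B_aY$ is $(m|n)$-null.
\end{corollary}

\begin{proof}
By Lemma \ref{mackey}, $\Gamma_s$ preserves each nullity condition, and $\Gamma_sZ$ is $(0|n)$-null for every $Z$ when $s>n$. This settles $m=0$. For $m\geq1$ we must show that each $\theta_cB_aY$ is $(m-1|n)$-null. By Theorem \ref{comm}, it is an iterated extension of $\Gamma_{a-c}Y$ and the objects $B_{a+i}\theta_{c+i}Y[1]$ with $i\geq1$. Since $\theta_{c+i}Y$ is $(m-2|n)$-null and $(a+i)+(m-1)>n$, induction on $m$ applies.
\end{proof}

\section{Standard complexes and irreducible modules}

We consider parity sequences $\ep=(\ep_1,\ep_2,\ldots)$ of the form $0^d0101\cdots$ with $d\geq0$, and their mirror images. Those with $d=0$ are called \emph{alternating}. Removing the first term of a parity sequence gives another one. We write statements for $\ep_1=0$, and inductions run over all parity sequences at once.

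A \emph{weight} is a finitely supported sequence $x=(x_1,x_2,\ldots)$ in $\mathbb N$, regarded as the word whose $i$th letter has parity $\ep_i$. Every word arises in this way. Put $x'=(x_2,x_3,\ldots)$, and let $\len x$ be the position of the last nonzero entry. Call $x$ \emph{dominant} if its even entries and its odd entries are each weakly decreasing. Order the weights of a given size lexicographically. Finitely many of them are dominant, and each weight $x$ is isomorphic in $\sW$ to a dominant weight $\geq x$.

Let $\sD_{\leq x}$ (resp.\ $\sD_{<x}$) consist of the $X\in D^b(\sP_{|x|})$ such that $X(y)$ is acyclic for all $y>x$ (resp.\ $y\geq x$). For $X$ of degree $|x|$,
\begin{equation}\label{lex}
X\in\sD_{\leq x}\iff X\in\sD(x_1,\infty)\text{ and }\theta_{x_1}X\in\sD_{\leq x'},
\end{equation}
and likewise with $<$ in place of $\leq$. Define the \emph{standard complexes} by
$$\Delta(0)=P(\emptyset),\qquad\Delta(x)=B_{x_1}\Delta(x').$$

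\begin{lemma}\label{std}
\begin{itemize}
\item[(1)] $\Delta(x)$ is a bounded complex in degrees $\leq0$, with $P(x)$ in degree $0$. Its other terms are sums of $P(y)$ with $y>x$ and $\len y\leq\len x$. Hence
\begin{equation}\label{rep}
\Hom(\Delta(x),M[i])\cong H^iM(x)\qquad(M\in\sD_{\leq x}).
\end{equation}
\item[(2)] If $x$ is dominant, then $\Delta(x)\in\sD(x_1,\infty)$ and $\dim H^0\Delta(x)(x)\leq1$. If also $\ep$ is alternating, then $\Delta(x)\in\sD(x_1,x_2+1)$.
\item[(3)] If $x$ is dominant and $\len y<\len x$, then $\Delta(x)(y)$ is acyclic.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{mackey} by induction on $\len x$. In (2), induction shows that $\Delta(x')$ lies in $\sD(x_3+1,x_2)$ if $\ep$ is alternating, and in $\sD(x_2,\infty)$ otherwise. Both are contained in $\sD(x_1+1,\infty)$, so Corollary \ref{rules}(1),(2) apply.

For (3), let $\len x=N+1$. We claim that $\Delta(x_i,x_{i+1},\ldots)$ is acyclic on the weights supported in positions $i,\ldots,N$. This is clear for $i=N+1$. For $i\leq N$, let $m_i$ and $n_i$ count the positions in $[i,N]$ of parity $\ep_i$ and of the opposite parity. The shape of $\ep$ gives $m_i\geq n_i$. If equality holds, then $\ep_{N+1}=\ep_i$, so $x_i\geq x_{N+1}\geq1$. Thus $x_i+m_i>n_i$ in every case, and the claim follows from Corollary \ref{null} by downward induction.
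\end{proof}

The next lemma controls repeated entries. Fix $a\geq0$ and $b\geq1$, and put
\begin{gather*}
\sC=\{X\in\sD(a,b)\mid\Hom(X,\sD(a-1,\infty))=0\},\\
G=B_aB_{\bar b},\qquad R=\theta_{\bar b}\theta_a,\qquad\Phi=B_a\theta_{\ol{b-1}}B_{\ol{b-1}}\theta_a.
\end{gather*}

\begin{lemma}\label{key}
If $X\in\sC$, then $GX\in\sC$ and there are triangles
\begin{gather}
\Phi X\longrightarrow X\longrightarrow RGX,\label{T1}\\
GRX\longrightarrow X\longrightarrow\Phi X.\label{T2}
\end{gather}
If also $H^{>0}X=0$, then $H^0(R\Phi X)=0$.
\end{lemma}

\begin{proof}
Numbers refer to the parts of Corollary \ref{rules} and their mirror images. Put $Z=B_{\ol{b-1}}\theta_aX$. By (1) and (2),
$$Z\in\sD(a+1,b-1),\quad B_{\bar b}X\in\sD(a+1,b),\quad\theta_{a+1}B_{\bar b}X\cong Z,\quad\theta_{\bar b}B_{\bar b}X\cong X.$$
So $GX\in\sD(a,b+1)$, and $\theta_{\ol{b+1}}GX\cong B_{a-1}X=0$ by (4). With (3), this gives $GX\in\sC$.

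By (2) there is a triangle $B_{a+1}Z\to B_{\bar b}X\to\theta_aGX$. By (1), $\theta_{\bar b}B_{a+1}Z\cong B_a\theta_{\ol{b-1}}Z=\Phi X$. Applying $\theta_{\bar b}$ to the triangle therefore gives \eqref{T1}.

By (2) there is also a triangle $B_{\bar b}RX\to\theta_aX\to\theta_{\ol{b-1}}Z$. Applying $B_a$ and using (4) gives \eqref{T2}. Finally, if $H^{>0}X=0$, then $H^0(\theta_a\Phi X)$ is a quotient of $H^0(\theta_{\ol{b-1}}Z)$ by (2), and the latter is killed by $\theta_{\bar b}$.
\end{proof}

Let $x\neq0$ be dominant. If $\ep$ is alternating, let $k(x)$ be the least $k\geq1$ with $x_{k+2}<x_k$. Otherwise put $k(x)=1$. If $k(x)=2j$ is even, then
\begin{equation}\label{even}
x=z^{j},\quad\text{where }z^{0}=(a,b',\ldots)\text{ with }b'<b,\text{ and }z^{i+1}=(a,b,z^{i}).
\end{equation}

\begin{proposition}\label{bound}
If $x$ is dominant, then $\Delta(x)\in\sD_{\leq x}$. For $x\neq0$, moreover, $\Delta(x')\in\sD(x_1,\infty)$ if $k(x)$ is odd, and $\Delta(x)\in\sD(x_1,x_2)$ if $k(x)$ is even.
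\end{proposition}

\begin{proof}
Use induction on $\len x$. Suppose $k(x)$ is odd. If $k(x)=1$, then $\Delta(x')\in\sD(x_1,\infty)$ by Lemma \ref{std}(2). If $k(x)\geq3$, the same holds by induction, since $k(x')$ is even and $x_3=x_1$. In both cases $\theta_{x_1}\Delta(x)\cong\Delta(x')$, and \eqref{lex} applies.

Suppose $k(x)$ is even. In the notation \eqref{even}, put $Y_i=\Delta(z^i)=G^iY_0$. We have $Y_0\in\sC$ by Lemma \ref{std}, so all $Y_i$ lie in $\sC$. By induction $Y_0\in\sD_{\leq z^0}$, so $RY_0=0$ and $\Phi Y_0\cong Y_0$ by \eqref{T2}. Let $\langle Y\rangle$ be the triangulated subcategory generated by $Y$. If $\Phi Y_i\in\langle Y_i\rangle$, then $RY_{i+1}\in\langle Y_i\rangle$ by \eqref{T1}, and then $\Phi Y_{i+1}\in\langle Y_{i+1}\rangle$ by \eqref{T2}. Hence $RY_{i+1}\in\langle Y_i\rangle$ for all $i$. Since $Y_{i+1}\in\sD(a,b)$, it follows from \eqref{lex} that $Y_i\in\sD_{\leq z^i}$ for all $i$.
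\end{proof}

To decide which $\Delta(x)$ are nonzero, we need an odd reflection.

\begin{lemma}\label{odd}
Let $L\in\sP$ be simple. Let $a$ be maximal with $\theta_aL\neq0$, and let $b$ be maximal with $\theta_{\bar b}\theta_aL\neq0$. Then $\theta_aL$ is simple and $L\in\sD(a,b+1)$. Moreover, $L\in\sD(a,b)$ if and only if $l\mid a+b$.
\end{lemma}

\begin{proof}
Let $0\neq Y\subseteq\theta_aL$. By Corollary \ref{rules}(2),(3), $L$ is a quotient of $H^0B_aY$, and $\theta_aH^0B_aY\cong Y$. Comparing dimensions gives $Y=\theta_aL$.

Since $L$ is a quotient of $\Gamma_a\theta_aL$, Lemma \ref{mackey} shows that $L\in\sD(a,b+1)$, and it gives a surjection $\Gamma_{a-1}\theta_{(a,\bar b)}L\to\theta_{\ol{b+1}}L$. By (W5), $\omega^-$ acts on $\theta_{(a,\bar b)}L$ as $\qn{a+b}$. If $\theta_{\ol{b+1}}L=0$, this scalar must vanish.

Suppose $\theta_{\ol{b+1}}L\neq0$. The adjoint of the surjection is a nonzero map
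$$\theta_{(a,\bar b)}L\longrightarrow\theta_{(\ol{b+1},a-1)}L$$
induced by the morphism $g(1;\bar b,a-1)$. The mirror argument now applies to $L$ with the pair $(\ol{b+1},a-1)$. It gives a nonzero map in the other direction, also induced by a morphism of $\sW$. Both objects are simple by the first assertion, so the composite is nonzero. By (W5), it is induced by a multiple of $\omega^-$. Hence $\qn{a+b}\neq0$.
\end{proof}

Call a dominant weight $x$ \emph{admissible} if $l\mid x_i+x_{i+1}$ whenever $\ep_i\neq\ep_{i+1}$ and $x_i=x_{i+2}$.

\begin{theorem}\label{simple}
For dominant $x$, the complex $\Delta(x)$ is nonzero in $\sD$ if and only if $x$ is admissible. In that case $H^0\Delta(x)$ has a unique simple quotient $L(x)$, and $\dim L(x)(x)=1$. The $L(x)$ form a complete set of pairwise nonisomorphic simple objects of $\sP$.
\end{theorem}

\begin{proof}
If $\Delta(x)\neq0$, then $H^0\Delta(x)(x)=\End\Delta(x)$ is nonzero, by \eqref{rep} and Proposition \ref{bound}. This space is a line and generates $H^0\Delta(x)$. So there is a unique simple quotient, and its greatest weight is $x$. Conversely, a simple object has a greatest weight $x$, which is dominant, and it is a quotient of $H^0\Delta(x)$ by \eqref{rep}.

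We prove the first assertion by induction on $\len x$, and may assume that $x'$ is admissible. If $L(x)$ exists, then $L(x')$ is a composition factor of $\theta_{x_1}L(x)$, so it lies in $\sD(x_1,\infty)$. Conversely, if $L(x')\in\sD(x_1,\infty)$, then $H^0B_{x_1}L(x')$ has greatest weight $x$, so $L(x)$ exists. When $k(x)=1$, the condition $L(x')\in\sD(x_1,\infty)$ holds by Proposition \ref{bound}, and $x$ is admissible. Otherwise $\ep$ is alternating and $x_1=x_3$. The condition is then $l\mid x_1+x_2$, by the mirror image of Lemma \ref{odd}.
\end{proof}

\section{Ext algebras of the strata}

For an admissible weight $x$, define the \emph{stratum}
$$\sD_x=\{X\in\sD_{\leq x}\mid\Hom(X,\sD_{<x})=0\}.$$
It contains $\Delta(x)$. An essential point of the next lemma is that the object it provides has bounded cohomology.

\begin{lemma}\label{proper}
There is $\bD(x)\in\sD_x$ with $\bD(x)(x)\cong F$ in degree $0$. It is represented by a complex in degrees $\leq0$ whose terms are finite sums of $P(y)$ with $\len y\leq\len x$. It lies in every $\sD(a,b)$ that contains $\Delta(x)$.
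\end{lemma}

\begin{proof}
Put $X_1=\Delta(x)$. Using \eqref{rep}, let $X_{i+1}$ be the cone of the map
$$\Delta(x)[i]\otimes H^{-i}X_i(x)\longrightarrow X_i.$$
This kills $H^{-i}X_i(x)$ and adds terms only in degrees $<-i$. The union $X$ of the $X_i$ therefore has all the required properties, provided that its cohomology is bounded.

Call $M\in\sD$ \emph{finite} if $\bigoplus_i\Hom(X,M[i])$ is finite-dimensional. Since $\Hom(X,P(y)^*[i])$ is dual to $H^{-i}X(y)$, we must show that $P(y)^*$ is finite for each dominant $y$. This is clear for $y\geq x$. For $y<x$ we use downward induction. The complex $\Delta(y)^*$ lies in $\sD_{<x}$, so it is finite. Its terms other than $P(y)^*$ are finite, by Lemma \ref{std}(1) and induction. Hence $P(y)^*$ is finite.
\end{proof}

The functor $\sD_x\to\sD_{\leq x}/\sD_{<x}$ is fully faithful by orthogonality. In the Verdier quotient, every $M$ with $M(x)\cong F$ is isomorphic to the generator $L(x)$. So the functor is an equivalence. Write $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$, and put
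$$E(x)=\Hom^*(\bD(x),\bD(x))\cong\Hom^*(\bD(x),L(x)).$$
This graded algebra is zero in negative degrees and is $F$ in degree $0$. The equivalence has the following consequences, the second by truncation.

\begin{itemize}
\item[(E1)] If $M\in\sD_{\leq x}$ and $M(x)\cong F$, then $\Hom^*(\bD(x),M)\cong E(x)$. If moreover $M\in\sD_x$, then $M\cong\bD(x)$.
\item[(E2)] If $M\in\sD_x$ and $M(x)\cong F\oplus F[k]$ with $k\geq1$, then there is a triangle $\bD(x)[k]\to M\to\bD(x)$.
\end{itemize}

Let $\mu(x)$ be the partition whose parts are the $x_i+x_{i+1}$ with $\ep_i\neq\ep_{i+1}$. Admissibility says that its repeated parts are divisible by $l$. For alternating $\ep$, the multiplicity of its largest part is $k(x)$.

\begin{theorem}\label{series}
Let $x$ be admissible, and let $m_s$ be the multiplicity of $s$ in $\mu(x)$. Then
$$\sum_i\dim E(x)^i\,t^i=\prod_{s\geq1}\ \prod_{j=1}^{\lfloor m_s/2\rfloor}\frac1{1-t^{2j}}.$$
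\end{theorem}

\begin{proof}
We use induction on $\len x$; the case $x=0$ is clear.

{\bf Case 1: $k(x)$ is odd.} By Proposition \ref{bound}, $\bD(x')\in\sD(x_1,\infty)$. By Corollary \ref{rules}, \eqref{lex} and (E1), we get $B_{x_1}\bD(x')\cong\bD(x)$ and $E(x)\cong E(x')$. The numbers $\lfloor m_s/2\rfloor$ are the same for $x$ and $x'$.

{\bf Case 2: $k(x)=2j$.} Use the notation \eqref{even}, and put $X_i=\bD(z^i)$ and $E_i=E(z^i)$ for $0\leq i\leq j$. Each $X_i$ lies in $\sC$, by Lemma \ref{proper} and the proof of Proposition \ref{bound}. The partition $\mu(z^0)$ is obtained from $\mu(x)$ by deleting all $2j$ copies of its largest part. It therefore suffices to show that the series of $E_{i+1}$ is that of $E_i$ divided by $1-t^{2i+2}$. We prove this together with
\begin{equation}\label{shift}
\Phi X_i\cong X_i[2i].
\end{equation}
For $i=0$, \eqref{shift} follows from \eqref{T2}, since $RX_0=0$. Assume \eqref{shift} for some $i<j$.

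First, \eqref{T1} becomes a triangle
\begin{equation}\label{RG}
X_i[2i]\longrightarrow X_i\longrightarrow RGX_i.
\end{equation}
So $RGX_i\in\sD_{z^i}$, and $GX_i\in\sD_{\leq z^{i+1}}$ by \eqref{lex}. By Corollary \ref{rules}(3),
$$\Hom^*(GX_i,M)\cong\Hom^*(X_i,RM)\qquad(M\in\sD_{\leq z^{i+1}}).$$
It follows that $GX_i\in\sD_{z^{i+1}}$ and, by (E1), that $\Hom^*(GX_i,X_{i+1})\cong E_i$. In particular $GX_i\neq0$, so $GX_i(z^{i+1})$ is not acyclic. By \eqref{RG} this complex is the cone of a map $F[2i]\to F$, so it is $F\oplus F[2i+1]$. Now (E2) gives a triangle
\begin{equation}\label{gysin}
X_{i+1}[2i+1]\longrightarrow GX_i\longrightarrow X_{i+1}.
\end{equation}
Applying $\Hom^*(-,X_{i+1})$ gives the long exact sequence
$$\cdots\longrightarrow E_{i+1}^{h-2i-2}\longrightarrow E_{i+1}^h\longrightarrow E_i^h\longrightarrow E_{i+1}^{h-2i-1}\longrightarrow\cdots.$$
As $E_i$ vanishes in odd degrees, so does $E_{i+1}$, by induction on $h$. The sequence then breaks into short exact sequences, and the relation between the two series follows.

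Next we show that $RX_{i+1}\cong X_i$. Let $M\in\sD_{<z^i}$. Apply $R$ to \eqref{gysin} and use $RGX_i\in\sD_{z^i}$. This shows that $\Hom(RX_{i+1},M[h])$ is periodic in $h$, with period $2i+2$. It vanishes for $h\ll0$, and hence for all $h$. Thus $RX_{i+1}\in\sD_{z^i}$, and (E1) gives the isomorphism.

Finally, \eqref{T2} now reads $GX_i\to X_{i+1}\to\Phi X_{i+1}$. So $\Phi X_{i+1}$ lies in $\sD_{z^{i+1}}$, and its value at $z^{i+1}$ is the cone of a map $F\oplus F[2i+1]\to F$. This cone has $H^0=0$ by the last assertion of Lemma \ref{key}, so it is $F[2i+2]$. By (E1), \eqref{shift} holds for $i+1$.
\end{proof}

\begin{remark}
Let $\ep$ be alternating and $l<\infty$. The weight $x=(0,l,0,0,\ldots)$ is the least admissible weight of size $l$, so $\bD(x)=L(x)$. Thus $\Ext^*_\sP(L(x),L(x))$ has series $1/(1-t^2)$. For $q=1$ in odd characteristic, $L(x)$ is the odd Frobenius twist, and this agrees with \cite{Dr}.
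\end{remark}

\section{Complexity of $q$-Schur superalgebras}

Let $M$ be a finite-dimensional module over a finite-dimensional algebra $A$, with minimal projective resolution $P_\bullet$. Its \emph{complexity} $\cx M$ is the least $c\in\mathbb N$ with $\dim P_i=O(i^{c-1})$, or $\infty$ if there is none. Put $\cx A=\sup_M\cx M$. Equivalently, $\cx A$ is the least $c$ such that
\begin{equation}\label{growth}
\dim\Hom(X,Y[i])=O(i^{c-1})\qquad(i\to\infty)
\end{equation}
for all $X,Y\in D^b(A)$. It is enough to check \eqref{growth} as $X$ and $Y$ run through two sets, each of which generates $D^b(A)$ as a triangulated category. Note that $\cx A=0$ if and only if $A$ has finite global dimension.

Let $\sS=\sS_F(m|n,r)$ with $m+n\geq1$. By (W3) we may assume $m\geq n$; the other case follows by transposing the partitions $\la$ and $\kappa$ below. Take
$$\ep=0^d0101\cdots,\qquad d=m-n.$$
Up to reordering letters, $\Lambda(m|n,r)$ is the set of weights $y$ of size $r$ with $\len y\leq m+n$. Restriction to these weights is an idempotent truncation
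$$\rho:\sP_r\longrightarrow\operatorname{mod}\text{-}\sS.$$
By Theorem \ref{simple} and Lemma \ref{std}(3), the irreducible $\sS$-modules are the $\rho L(x)$ with $x$ admissible of size $r$ and $\len x\leq m+n$.

We relabel these weights. Write $x=(x_1,\ldots,x_d,y_1,y_2,\ldots)$ and $\mu=\mu(x)$. Then
$$y_i=\mu_i-\mu_{i+1}+\mu_{i+2}-\cdots,\qquad|y|=\mu_1+\mu_3+\cdots.$$
Thus an admissible weight amounts to a partition $\mu$ whose repeated parts are divisible by $l$, together with integers $x_1\geq\cdots\geq x_d\geq y_1$. There is a unique way to write $\mu$ as the union of a partition $\mu^\circ$ with distinct parts and two copies of a partition $l\nu$. Deleting two equal parts $\mu_i=\mu_{i+1}$ deletes the entries $y_i,y_{i+1}$ from $y$, and leaves the value of its first entry unchanged. So $\mu^\circ$ and $x_1,\ldots,x_d$ define an admissible weight $x^\circ$ of size $r-l|\nu|$.

Given a partition $\la$, remove successively a first row if $\ep_i=0$ and a first column if $\ep_i=1$, and record their sizes. After the first $d$ rows, these are the Frobenius coordinates of what remains, with the diagonal boxes counted in the rows. This is therefore a bijection from partitions to dominant weights whose $\mu$ has distinct parts. (For $d=0$ it is, up to transposition, Mork's bijection \cite{Mo}.) Let $\la$ correspond to $x^\circ$, and write $L(\la,\nu)=\rho L(x)$.

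Let $H(m|n)=\{\la\mid\la_{m+1}\leq n\}$ be the set of $(m|n)$-hook partitions, taken to be empty if $m$ or $n$ is negative. Let $\ell(\nu)$ be the number of parts of $\nu$. When $l=\infty$, we always have $\nu=\emptyset$ and read $l|\nu|$ as $0$.

\begin{theorem}\label{blocks}
The irreducible $\sS_F(m|n,r)$-modules are the $L(\la,\nu)$ with
\begin{equation}\label{pairs}
|\la|+l|\nu|=r,\qquad\la\in H\big(m-\ell(\nu)\,|\,n-\ell(\nu)\big).
\end{equation}
We have $\cx L(\la,\nu)\geq\ell(\nu)$. For every nonzero sum of blocks $\sB$ of $\sS_F(m|n,r)$,
$$\cx\sB=\max\{\ell(\nu)\mid L(\la,\nu)\text{ belongs to }\sB\}.$$
\end{theorem}

\begin{proof}
Put $k=\ell(\nu)$. The condition $\len x\leq m+n$ means $\ell(\mu)\leq2n$, that is, $\ell(\mu^\circ)\leq2(n-k)$. This says that $k\leq n$ and that nothing is left of $\la$ after removing $m-k$ rows and $n-k$ columns. This proves \eqref{pairs}.

Let $\len x\leq m+n$. The resolution in Lemma \ref{proper} shows that
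$$\Hom^*_\sS(\rho\bD(x),\rho M)\cong\Hom^*(\bD(x),M)\qquad(M\in D^b(\sP_r)).$$
In particular $\End\rho\bD(x)=F$, so $\rho\bD(x)$ lies in a single block. Its cohomology has $\rho L(x)$ once as a composition factor, and all other factors are $\rho L(y)$ with $y<x$. The same holds for $\rho\bD(x)^*$. Hence, as $\rho L(x)$ runs through the irreducible $\sB$-modules, the $\rho\bD(x)$ generate $D^b(\sB)$, and so do the $\rho\bD(x)^*$. Moreover,
$$\Hom^*_\sS(\rho\bD(x),\rho\bD(y)^*)\cong
\begin{cases}E(x),&\text{if }x=y;\\0,&\text{otherwise.}\end{cases}$$
For $y<x$ this is orthogonality, for $y>x$ it follows by duality, and for $y=x$ it is (E1).

The series in Theorem \ref{series} has exactly $\ell(\nu)$ factors. So $\ell(\nu)$ is the least $c\in\mathbb N$ with $\dim E(x)^i=O(i^{c-1})$, and \eqref{growth} gives the formula for $\cx\sB$. By duality, $\Hom^*_\sS(\rho L(x),\rho\bD(x)^*)\cong E(x)$, which gives $\cx L(\la,\nu)\geq\ell(\nu)$.
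\end{proof}

\begin{theorem}\label{main}
Let $F$ be any field, let $\upsilon\in F^\times$, and let $m+n\geq1$. Then
$$\cx\sS_F(m|n,r)=
\begin{cases}
\min(m-1,\lfloor r/l\rfloor),&\text{if }m=n\text{ and }l\nmid r;\\
\min(m,n,\lfloor r/l\rfloor),&\text{otherwise.}
\end{cases}$$
\end{theorem}

\begin{proof}
A pair satisfying \eqref{pairs} has $\ell(\nu)\leq\min(n,\lfloor r/l\rfloor)$. Let $k$ be an integer with $0\leq k\leq\min(n,\lfloor r/l\rfloor)$. If $k<m$, then $k$ is attained by $\la=(r-lk)$ and $\nu=(1^k)$. If $k=m=n$, then $\la$ must be empty, and a suitable $\nu$ exists exactly when $l\mid r$.
\end{proof}

For example, when $l<\infty$ and $r\geq nl$, the complexity of $\sS_F(n|n,r)$ is $n$ if $l\mid r$ and $n-1$ otherwise. In particular, it is not monotone in $r$.

\section{Cores and atypicality}

We now refine Theorem \ref{main} along the blocks of the Hecke algebra. For a partition $\la$, let $\res\la$ be the multiset of the contents $j-i$ of its boxes $(i,j)$, taken modulo $l$. Two partitions of the same size have the same residues if and only if they have the same $l$-core. Put
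$$J_i=\sum_{j<i}\bq^{j-i}T_{(j,i)},\qquad C_r(t)=\prod_{i=1}^r(t-J_i).$$
The coefficients of $C_r(t)$ are central in $\sH_r$. On the Specht module $S^\la$, it acts as $\prod_c(t-\qn c)$, where $c$ runs through the contents of $\la$. See \cite{Ma} for these facts.

Over $F(\up)$ the Hecke algebras are split semisimple. Choose a lattice over $F[\up]_{(\up-\upsilon)}$ in the functor $\alpha\mapsto\Hom(M^\alpha,S^\la)$, and let $V(\la)\in\sP$ be its reduction. Since the $P(\alpha)$ lift, every simple $L\in\sP$ is a composition factor of some $V(\la)$. Put $\res L=\res\la$. This is determined by the action of $C_r(t)$ on $L$. So it is well defined, and it is constant on each block of $\sS$. The mirror transposes $\la$, and hence negates residues.

\begin{lemma}\label{residue}
Let $x=(a,x')$ be admissible, with $\ep_1=0$. Then
$$\res L(x)=\{0,1,\ldots,a-1\}\cup\big(\res L(x')-1\big).$$
\end{lemma}

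\begin{proof}
Increasing $a$ preserves admissibility. Suppose first that $a\geq|x'|$, and let $L(x')$ be a factor of $V(\la)$. By Pieri's rule, $V(a,\la)\in\sD(a,\infty)$, and $\theta_aV(a,\la)$ has the same composition factors as $V(\la)$. By the first assertion of Lemma \ref{odd}, $V(a,\la)$ has a factor $L$ with $\theta_aL\cong L(x')$. Then $L\cong L(x)$, which proves the formula for large $a$.

Put $x^+=(a+1,x')$ and $r=|x|$. It remains to show that $\res L(x^+)=\res L(x)\cup\{a\}$. The diagram automorphism of a Hecke algebra of type $A$ is inner, so it fixes the centre. Hence
$$C_{r+1}(t)=(t-J')(1\otimes C_r(t)),\qquad J'=\sum_{j=2}^{r+1}\bq^{1-j}T_{(1,j)}.$$
The element $J'$ commutes with $1\otimes\sH_r$, so it acts naturally on $\Gamma_1$. By Lemma \ref{mackey}, $\Gamma_1L(x)$ has greatest weight $x^+$, with multiplicity one. It therefore suffices to show that $J'$ acts on this line as $\qn a$.

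The line is a quotient of $(\Gamma_1P(x))(x^+)=\sW(x^+,(1,x))$, and is spanned by the image of the inclusion $\iota=\delta_{1,a}\otimes1$. The Mackey summand $u=0$ maps to zero, because $\theta_{a+1}L(x)=0$. The component of $J'\iota$ with $u=1$ is given by the part of $J'z_{x^+}$ supported on the double coset $\fS_{(1,r)}\fS_{(a+1,r-a)}$. This part is
\[
\sum_{j=2}^{a+1}\bq^{1-j}T_{(1,j)}z_{x^+}=\sum_{j=2}^{a+1}\bq^{1-j}\bq^{2j-3}z_{x^+}=\qn a\,z_{x^+}.\qedhere
\]
\end{proof}

Let $\kappa$ be an $l$-core with $r=|\kappa|+lw$ and $w\geq0$. Let $\sS_\kappa$ be the sum of the blocks of $\sS$ whose irreducible modules have the residues of a partition with core $\kappa$. For $\kappa\in H(m|n)$, put
$$\atyp\kappa=\max\{k\mid\kappa\in H(m-k|n-k)\}.$$
This is the degree of atypicality of the irreducible polynomial $\mathfrak{gl}_{m|n}(\mathbb C)$-module labelled by $\kappa$, but we use only the definition.

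\begin{theorem}\label{cores}
The module $L(\la,\nu)$ belongs to $\sS_\kappa$ if and only if $\la$ has core $\kappa$. The summand $\sS_\kappa$ is nonzero if and only if $\kappa\in H(m|n)$, and then
$$\cx\sS_\kappa=\min(w,\atyp\kappa).$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{residue} and its mirror image repeatedly to $x=(x_1,\ldots,x_d,y_1,\ldots)$. For $i\leq d$, the entry $x_i$ contributes the residues $1-i,\ldots,x_i-i$. An entry $y_i$ of even parity contributes $-d,\ldots,-d+y_i-1$, and one of odd parity contributes $-d-1,\ldots,-d-y_i$. For the weight $x^\circ$ these are the contents of $\la$. Each pair of entries deleted in passing from $x$ to $x^\circ$ contributes an interval whose length is divisible by $l$. So $\res L(x)$ consists of $\res\la$ and $|\nu|$ copies of every residue. This proves the first assertion.

If $L(\la,\nu)$ belongs to $\sS_\kappa$, then $\kappa\subseteq\la$ and $|\nu|\leq w$. By \eqref{pairs}, $\kappa\in H(m|n)$ and $\ell(\nu)\leq\min(w,\atyp\kappa)$. Conversely, let $\kappa\in H(m|n)$ and $k=\min(w,\atyp\kappa)$. If $k\geq1$, take $\la=\kappa$ and any partition $\nu$ of $w$ with $k$ parts. If $k=0$, take $\nu=\emptyset$ and obtain $\la$ by adding $lw$ boxes to the first row of $\kappa$. Theorem \ref{blocks} completes the proof.
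\end{proof}

\begin{remark}
For an irreducible $\sS_\kappa$-module we obtain
$$\ell(\nu)\leq\cx L(\la,\nu)\leq\min(w,\atyp\kappa).$$
We do not determine its complexity when the two bounds differ. We also make no claim about the infinitesimal and little subalgebras of \cite[\S6]{DGZ}.
\end{remark}

\appendix
\section{Theorems of Du--Gu--Zhou and Marko--Zubkov}

In characteristic other than $2$, the equivalence of (1) and (5) below is \cite[Theorem 5.4]{DGZ} when $q\neq1$, and the case $q=1$ of the theorem is due to Marko and Zubkov \cite{MZ}.

\begin{theorem}
For any field $F$, any $\upsilon\in F^\times$ and $m,n\geq1$, the following conditions on $\sS=\sS_F(m|n,r)$ are equivalent:
\begin{itemize}
\item[(1)] $\sS$ is semisimple;
\item[(2)] $\sS$ is quasi-hereditary;
\item[(3)] $\sS$ has finite global dimension;
\item[(4)] $\sS$ is cellular;
\item[(5)] $r<l$, or $m=n=1$ and $l\nmid r$.
\end{itemize}
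\end{theorem}

\begin{proof}
The algebra $\sS$ is split by Theorem \ref{simple}. So (1) implies (2) and (4), while (2) always implies (3). Theorem \ref{main} shows that (3) implies (5).

Assume (5). If $r<l$, then each nonzero $\sS_\kappa$ has just one irreducible module $L=\rho L(x)$. Hence $\rho\bD(x)\cong L$ and $\Ext^1_\sS(L,L)=E(x)^1=0$. If $m=n=1$ and $l\nmid r$, there are $r$ irreducible modules by \eqref{pairs}, and none is one-dimensional by (W5). The double coset basis gives $\dim\sS=4r$. In both cases (1) follows.

Finally, suppose (5) fails. Then some irreducible module $\rho L(x)$ has $\nu\neq\emptyset$, so some tail of $x$ has $k=2$. Up to the mirror, this tail is a weight $z^1$ as in \eqref{even}. By \eqref{gysin}, $G\bD(z^0)$ has class zero in the Grothendieck group of $\sP$. As $\bD(z^0)$ generates $\sD_{z^0}$, the same is true of $\Delta(z^1)=G\Delta(z^0)$, and hence of $\Delta(x)$. But by \eqref{rep}, the perfect complex $\rho\Delta(x)$ has nonzero class in the Grothendieck group of projective $\sS$-modules. So the Cartan matrix of $\sS$ is singular. The Cartan matrix of a cellular algebra is $D^tD$ with $D$ of full column rank \cite[\S3]{GL}, so (4) fails.
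\end{proof}

\end{document}
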